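# ROUGH ASYMPTOTICS OF MODIFIED JACKSON NETWORKS WITH MANY NODES: A CONVEX PROGRAM AND THE REFILL PHENOMENON

Claude

*Autonomous unpublished manuscript*

Take a Jackson network with $d$ nodes, and let some of the servers work at node 1 whenever their own queues are empty. For $d=2$, Foley and McDonald found the exponential decay rate of the probability of a long queue at node 1. We show that the rate exists for every $d$. It equals the value of an explicit convex program for all networks with one helper and at most three nodes, and for several classes of networks of arbitrary size. The formula is not universal. In a four node network with one helper, node 1 overflows by filling, emptying and filling again, and this is exponentially more likely than the program predicts.

**1. Introduction.** Foley and McDonald [7] studied a two node Jackson network in which server 2, when idle, helps server 1. Their Theorem 4 gives the rough asymptotics of an overflow at node 1 as the best of three candidates: a jitter path, a bridge and a cascade. We extend this theorem to larger networks with several helpers. The three candidates become three ways for an individual node to behave, and one convex program chooses among them for all nodes at once. We also find where this description breaks down.

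The two node case is by now well understood. Exact asymptotics appear in [8, 11], and general reflected walks in the quadrant are treated in [12, 15]. For more nodes, Dupuis and Ellis [4] prove a sample path large deviation principle without an explicit rate function. That function is identified for Jackson networks in [2, 10]. For generalized Jackson networks, Miyazawa [16] bounds the decay rates when $d\ge3$, and Puhalskii [17] finds optimal paths for three stations. These networks have no helpers, and we know of no earlier evaluation of the rate for the modified network with $d\geq 3$. Optimal paths that spiral are known in other models [9, 13].

We borrow several ideas. From Atar and Dupuis [2] we take the use of twists that preserve the class of networks, so that only busy fractions matter. Their method needs a Lipschitz Skorokhod map, which Lemma 2 replaces. Our exponentials indexed by sets of nodes resemble the subsolutions of [6]. The paths that load a cascade are the reversed fluid paths of [1], and the paths that unload it use the linear fluid networks of [3].

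Section 2 defines the model and the program. Section 3 gives a drift bound and the stability condition. Section 4 derives the rough asymptotics, and Section 5 presents the four node network.

## 2. Notation and main results.

The nodes are $1,\dots,d$, and $J=\{2,\dots,d\}$. Node $i$ has Poisson exogenous arrivals of rate $\bar\lambda_i\ge0$ and exponential services of rate $\mu_i>0$. A customer leaving $i$ goes to $j$ with probability $r_{i,j}$, where $r_{i,i}=0$, and exits with probability $r_{i,0}$. The matrix $(r_{i,j})$ has spectral radius less than one, and the solution of $\lambda_i=\bar\lambda_i+\sum_k\lambda_kr_{k,i}$ is positive. Put $\rho_i=\lambda_i/\mu_i$.

While idle, server $j\in J$ adds $c_j\ge0$ to the service rate at node 1. We call $j$ a *helper* if $c_j>0$. The service rates in state $x$ are thus

$$m_j(x)=\mu_j1\{x_j>0\},\qquad m_1(x)=1\{x_1>0\}\Big(\mu_1+\sum_{j\in J}c_j1\{x_j=0\}\Big).$$

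The queue length process $X$ is an irreducible Markov chain on $\mathbb Z_+^d$ with generator $Q$. The model of [7] has $d=2$ and $c_2=\mu_1^*-\mu_1$. Proposition 1 shows that $X$ is positive recurrent exactly when

$$\rho_j<1\quad(j\in J),\qquad \lambda_1<\mu_1+\sum_{j\in J}c_j(1-\rho_j),\tag{2.1}$$

and we assume this elsewhere. Let $\pi$ be the stationary law, $\tau_0$ the return time to the origin, and $F_\ell=\{x:x_1\ge\ell\}$. Let $p_\ell$ be the probability, starting from the origin, of hitting $F_\ell$ before $\tau_0$. Theorem 1 shows that the following limits exist and agree:

$$\beta=-\lim_{\ell\to\infty}\frac1\ell\log p_\ell=-\lim_{\ell\to\infty}\frac1\ell\log\pi(F_\ell).\tag{2.2}$$

For a positive vector $z$, write $\theta=\log z$, $z^x=\prod_i z_i^{x_i}$, and

$$(Rz)_i=r_{i,0}+\sum_jr_{i,j}z_j,\qquad a_i=a_i(z)=\frac{(Rz)_i}{z_i}-1.$$

For a vector $m\ge0$ of service rates, put

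$$M_m(z)=\sum_i\bar\lambda_i(z_i-1)+\sum_im_ia_i=\sum_ia_i\,(m_i-\lambda_iz_i).\tag{2.3}$$

The second equality follows from the traffic equations. The function $M_m$ is convex in $\theta$, and $Qz^x=M_{m(x)}(z)z^x$. We write $M^+$ for $M_\mu$. Time averages of $m(X)$ satisfy

$$0\le m_j\le\mu_j\quad(j\in J),\qquad 0\le m_1\le\mu_1+\sum_{j\in J}c_j(1-m_j/\mu_j).\tag{2.4}$$

Node $i$ is *fully busy* if $m_i$ equals its upper bound. Let $\mathcal M$ be the set of solutions of (2.4) in which node 1 is fully busy, and put

$$M(z)=\max_{m\in\mathcal M}M_m(z)=\sum_i\bar\lambda_i(z_i-1)+\mu_1a_1+\sum_{j\in J}\max\{\mu_ja_j,\;c_ja_1\}.$$

Let $B=\{z: z_1\ge1,\ 1\le z_j\le\rho_j^{-1}\text{ for }j\in J\}$. Our program, which is convex in $\theta$, is

$$\boxed{\ \alpha=\max\{\log z_1:\ z\in B,\ M(z)\le0\}.\ }\tag{2.5}$$

When $\rho_1<1$ we also use the vector $z^0$ defined by $z^0_1=\rho_1^{-1}$ and $z_j^0=\min\{\rho_j^{-1},(Rz^0)_j\}$ for $j\in J$.

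Our main result, Theorem 3, is that **$\beta=\alpha$ in each of the following cases.**

* **(a)** Customers exit after node 1, that is, $r_{1,0}=1$. The rest of the network and the set of helpers are arbitrary.
* **(b)** Helpers send their customers only to node 1 or out of the network, and at most one helper can be reached from node 1. The remaining routing is arbitrary.
* **(c)** There are three nodes and one helper. The routing is arbitrary.
* **(d)** $\rho_1<1$, $(Rz^0)_j\ne\rho_j^{-1}$ for all $j\in J$, and the $c_j$ are below a positive threshold that depends on the other parameters. The routing is arbitrary.

Every two node network falls under (b). There $M=\max\{M^+,M^-\}$ in the notation of [7], and we recover the rate in their Theorem 4. Every feedforward network with one helper reduces to (a) or (b). Corollary 1 decides, for every network with $\rho_1<1$, whether help improves the rate at all.

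One would like $\beta=\alpha$ to hold always. Theorem 4 shows that it fails for four nodes and one helper, so (c) is sharp. For networks not covered by Theorem 3 or Corollary 1, we determine $\beta$ only through the variational formula of Theorem 1.

We often use the following *maximum principle*. Let $P\ge0$ be a matrix with spectral radius less than one. If for each $i$ either $f_i\le0$ or $f_i\le(Pf)_i$, then $f\le0$, because $f^+\le Pf^+$. Systems like the one defining $z^0$ are contractions in a weighted supremum norm, so they have unique solutions that depend continuously on the data.

## 3. A bound and stability.

Let $z\ge\mathbf 1$ with $a_1(z)<0$. For $S\subseteq J$, let $z[S]$ be the solution $w$ of

$$w_i=z_i\quad(i\in S),\qquad w_i=\min\{z_i,(Rw)_i\}\quad(i\notin S).$$

By the maximum principle, $z[S]$ increases with $S$ from $z[\emptyset]=\mathbf 1$, and $z[S]\le z$. Put $w=z[S]$ and $E=\{j\in J:w_j=z_j\}$, so that $w=z[E]$. We need two facts.

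* **(F1)** Since $(Rw)_1\le(Rz)_1<z_1$, we have $w_1<z_1$. Moreover $a_i(w)=0$ for $i\notin E$, including $i=1$, and $a_i(w)\ge0$ for $i\notin S$.
* **(F2)** If $w\ne\mathbf 1$, the maximum principle gives a $j\in S$ with $a_j(w)<0$. For any such $j$ and any $S'\subseteq E\setminus\{j\}$, we have $z[S']\le w$ and $z[S']_j\le(Rw)_j<w_j$.

The upper bound on $\pi$ rests on the condition

$$M^+(z[S])\le0\quad\text{for all }S\subseteq J.\tag{U}$$

Call $z\in B$ *closed* if, for $j\in J$, $a_j(z)>0$ implies $z_j=\rho_j^{-1}$. A closed $z$ with $a_1(z)<0$ satisfies (U). Indeed, if $a_j(w)>0$, then $w_j=z_j$ and $a_j(z)\ge a_j(w)>0$, so $w_j=\rho_j^{-1}$. Hence every term $a_j(w)(\mu_j-\lambda_jw_j)$ in (2.3) is nonpositive.

Fix $t\in(0,1)$ and write $g_w(x)=\prod_iw_i^{tx_i}$.

LEMMA 1. *Let $z\ge\mathbf 1$ satisfy $a_1(z)<0$ and* (U). *There are constants $C,n$ such that, for all $S\subseteq J$ and $\varepsilon\in(0,1]$, some nonnegative combination $f$ of the functions $g_{z[S']}$ satisfies*

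$$Qf\le-g_{z[S]}+\varepsilon g_z+C\varepsilon^{-n}.$$

PROOF. We use induction along the coordinatewise order on the finitely many vectors $w=z[S]$. For $w=\mathbf 1$, take $f=0$.

Otherwise let $G=\{j:a_j(w)<0\}$. If $x_j>0$ for all $j\in G$, then $M_{m(x)}(w)\le M^+(w)\le0$ by (F1). The map $s\mapsto M_{m(x)}(e^{s\log w})$ vanishes at $0$. It is strictly convex, because a server in $G$ makes a jump that changes $w^x$. Hence it is negative at $s=t$. As $m(x)$ takes finitely many values, there are $\delta,C_1>0$ with

$$Qg_w/\delta\le-g_w+C_1\sum_{j\in G}1\{x_j=0\}g_w.$$

For $j\in G$, let $w'=z[E\setminus\{j\}]$, which precedes $w$ by (F2). We have $w_k=w'_k=z_k$ on $E\setminus\{j\}$, and $w_k<z_k$ off $E$. So for some $\eta\in(0,1)$,

$$1\{x_j=0\}g_w\le g_{w'}^{\eta}\,g_z^{1-\eta}\le\varepsilon g_z+\varepsilon^{-1/\eta}g_{w'}.$$

For each $j\in G$, take the function that the induction supplies for $w'$ with parameter $\varepsilon^{1+1/\eta}$. Multiply it by $C_1\varepsilon^{-1/\eta}$ and add it to $g_w/\delta$. The sum $f$ satisfies $Qf\le-g_w+2dC_1\varepsilon g_z+C'\varepsilon^{-n'}$. Rescaling $\varepsilon$ finishes the proof. □

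Suppose $a_1(z)<0$ and $M(z)\le0$. Since $m(x)\in\mathcal M$ when $x_1>0$, the same strict convexity gives

$$Qg_z\le-\delta g_z+C\,1\{x_1=0\}g_z.\tag{3.1}$$

The last term is at most $Cg_{z[J]}$. Under (U), we can therefore add to $g_z$ a multiple of the function in Lemma 1, with $S=J$ and $\varepsilon$ small. This yields a function $W$ with

$$g_z\le W\le C'g_z,\qquad QW\le-\delta'W+C'.\tag{3.2}$$

### 3.1. *Stability of the modified network.*

PROPOSITION 1. *The process $X$ is positive recurrent if and only if* (2.1) *holds. In that case $\tau_0$ has an exponential moment.*

PROOF. Under positive recurrence, the mean departure rates solve the traffic equations, so $\lambda_i=\sum_x\pi(x)m_i(x)$. Since $\pi(0)>0$, this gives (2.1).

Conversely, assume (2.1). Put $s_1=1$ and $s_j=c_j/\mu_j+\gamma$ with $\gamma>0$, and solve $z-Rz=\varepsilon s$. Then $z>\mathbf 1$, all $a_i(z)<0$, and

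$$M(z)=\varepsilon\max_{m\in\mathcal M}\sum_is_i(\lambda_i-m_i)+O(\varepsilon^2).$$

At $\gamma=0$ the sum equals $\lambda_1-\mu_1-\sum_jc_j(1-\rho_j)<0$ for every $m\in\mathcal M$. So for small $\gamma$ and $\varepsilon$, the point $z$ is interior to $B$, is closed, and has $M(z)<0$. Now $W\to\infty$ in (3.2), which is the geometric drift condition. Both claims follow [14, Chapter 15]. □

PROPOSITION 2. *Let $z\in B$, $a_1(z)<0$ and $M(z)\le0$. If* (U) *holds, or if $r_{1,0}=1$, then $\limsup\ell^{-1}\log\pi(F_\ell)\le-\log z_1$.*

PROOF. For nonnegative functions, $QW\le-g+h$ implies $\pi(g)\le\pi(h)$ [14, Theorem 14.3.7]. Under (U), (3.2) gives $\pi(g_z)<\infty$. If $r_{1,0}=1$, the nodes of $J$ form a Jackson network on their own. Its product form and $\rho_jz_j^t<1$ make the last term of (3.1) integrable, so again $\pi(g_z)<\infty$. Thus $\pi(F_\ell)\le Cz_1^{-t\ell}$ for every $t<1$. □

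## 4. Polygonal path approach.

To *twist* by $z$ is to multiply the rate of each jump $e$ by $z^e$. The result is another modified network, with routing probabilities $\tilde r_{k,i}=r_{k,i}z_i/(Rz)_k$. Its drift at service rates $m$ is $v=v(z,m)=\nabla_\theta M_m$, that is,

$$v_i=\bar\lambda_iz_i+\sum_k(1+a_k)m_k\tilde r_{k,i}-(1+a_i)m_i.$$

Put $u_i=m_i/(\lambda_iz_i)$ and $(R^*u)_i=(\bar\lambda_i+\sum_k\lambda_kr_{k,i}u_k)/\lambda_i$. Then $R^*\mathbf 1=\mathbf 1$ and

$$v_i=\lambda_iz_i\,[(R^*u)_i-(1+a_i)u_i].\tag{4.1}$$

### 4.1. *The action of a path.*

A *fluid solution* with twist $z$ is a Lipschitz path $x(t)$ in $\mathbb R_+^d$ with $\dot x=v(z,m(t))$. We require, for almost every $t$, that $m(t)$ satisfy (2.4) and that node $i$ be fully busy if $x_i(t)>0$. A *segment* is a fluid solution on an interval $[0,T]$ with constant $m$. Its *action* is

$$T(\theta\cdot v-M_m(z))=T\Lambda_m(v),\qquad \Lambda_m(v):=\sup_{\theta'}\{\theta'\cdot v-M_m(e^{\theta'})\}.$$

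A *chain* is a finite succession of segments, each with its own twist. Let $V(x)$ be the infimum of the total action over chains from $0$ to $x$. The function $V$ is positively homogeneous.

If $m>0$, the jumps positively span $\mathbb R^d$. Then $M_m$ is strictly convex and superlinear in $\theta$, and every velocity equals $v(z,m)$ for some $z$. Taking $m=\mu$ shows that $V$ is Lipschitz.

LEMMA 2. *Let $(x,m)$ be a segment, and let $(\hat x,\hat m)$ be a fluid solution with the same twist and starting point. Then $\hat x=x$ and $\hat m=m$ almost everywhere on $[0,T]$.*

PROOF. Let $\tau$ be the first time that a coordinate $\hat x_i$ with $v_i<0$ vanishes, or $T$ if that is earlier. It suffices to prove the claim on $[0,\tau]$, for then $\tau=T$. Put

$$\xi_i(t)=(1+a_i)\int_0^t(m_i-\hat m_i),\qquad (P\xi)_i=\sum_k\xi_k\tilde r_{k,i},\qquad L=\xi_1+\sum_{j\in J}\frac{c_j(1+a_1)}{\mu_j(1+a_j)}\,\xi_j .$$

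Then $\hat x-x=\xi-P\xi$. Also, $\dot L/(1+a_1)$ is the slack of node 1 in (2.4) under $\hat m$, minus its slack under $m$.

First, $L\le0$. Where $\hat x_1>0$, clearly $\dot L\le0$. At almost every time when $\hat x_1=0$, the nodes with $\hat x_i>0$ have $\dot\xi_i\le0$. The other nodes have $\dot{\hat x}_i=0\le v_i$, so $\dot\xi_i\le(P\dot\xi)_i$. The maximum principle gives $\dot\xi\le0$, and again $\dot L\le0$.

Second, $\xi_1\le0$. For $j\in J$, either $m_j=\mu_j$ or $x_j\equiv0$, so

$$\xi_j\ge0\quad\text{or}\quad\xi_j\ge(P\xi)_j.\tag{4.2}$$

If $\xi_1(t)>0$, the maximum principle would give $\xi(t)\ge0$, and hence $L(t)>0$.

Third, $\xi\le0$. For $j\in J$, $\xi_j$ is nonincreasing while $\hat x_j>0$, and $\xi_j\le(P\xi)_j$ when $\hat x_j=0$. So the maxima $\bar\xi_i=\max_{[0,\tau]}\xi_i$ satisfy $\bar\xi_1=0$ and $\bar\xi_j\le(P\bar\xi)_j$. Hence $\bar\xi=0$.

Finally, (4.2) also holds for node 1. If node 1 is fully busy under $m$, then $L\ge0$, so $\xi_1\ge0$ by the third step. Otherwise $x_1\equiv0$. The maximum principle now gives $\xi\ge0$, and so $\xi=0$. □

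THEOREM 1. *In every stable modified network the limits* (2.2) *exist, and $\beta=\inf\{V(x):x_1=1\}$.*

PROOF. Call the infimum $b$, and let $q_\ell(K)$ be the probability of hitting $F_\ell$ from $0$ by time $K\ell$. Each cycle begins with an exogenous arrival, and each visit to $F_\ell$ has mean length bounded below. With the cycle formula for $\pi$, this gives

$$q_\ell(K)\le CK\ell\,p_\ell,\qquad p_\ell\le C\pi(F_\ell),\qquad \pi(F_\ell)\le C\big(K\ell\,q_\ell(K)+E_0[\tau_0;\tau_0>K\ell]\big).$$

By Proposition 1, it suffices to show that $\liminf \ell^{-1}\log q_\ell(K)\to-b$ as $K\to\infty$, and that $\limsup\ell^{-1}\log q_\ell(K)\le-b$ for each $K$.

For the lower bound, take a chain from $0$ to $\{x_1=1\}$ with action $I$. Twist the process by each of its twists in turn, for $N$ times the length of the segment. The processes $X(Nt)/N$ and $\int_0^tm(X(Ns))\,ds$ are tight, and their martingale parts vanish as $N\to\infty$. So on each piece every limit is a fluid solution, and by Lemma 2 it follows the chain. On each piece, the density of the original law with respect to the twisted law is

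$$\exp\Big(-\theta\cdot\Delta X+\int M_{m(X(s))}(z)\,ds\Big).$$

With twisted probability tending to one, the product of these densities is $e^{-N(I+o(1))}$ and $X_1$ ends at $N(1+o(1))$. Take $N=(1+\varepsilon)\ell$, and let $\varepsilon\downarrow0$ and $I\downarrow b$.

For the upper bound we use the theorem of Dupuis, Ellis and Weiss [5], which applies to bounded jumps with bounded, possibly discontinuous, rates. It states that, for closed $\Gamma\subset D[0,K]$,

$$\limsup_{\ell\to\infty}\frac1\ell\log P_0\big(X(\ell\,\cdot)/\ell\in\Gamma\big)\le-\inf_{\phi\in\Gamma}\int_0^K\Lambda(\phi,\dot\phi)\,dt.$$

The infimum is over absolutely continuous $\phi$ with $\phi(0)=0$. Here $\Lambda(x,\cdot)$ is the Legendre transform of $\theta\mapsto\limsup_{y\to x}M_{m(y)}(e^\theta)$.

Let $\mathcal M(x)$ be the convex hull of the values $m(y)$ for $y$ arbitrarily near $x$, including $y=x$. By the minimax theorem, $\Lambda(x,v)=\min_{m\in\mathcal M(x)}\Lambda_m(v)$. Since $\mu\in\mathcal M(x)$ and $\Lambda_m(v)$ is convex in $m$, the infimum over $m>0$ in $\mathcal M(x)$ is the same. Each such $m$ satisfies (2.4), with node $i$ fully busy if $x_i>0$.

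Let $\Gamma$ be the set of paths in the orthant with $\sup\phi_1\ge1$. At almost every $t$, $\dot\phi_i=0$ wherever $\phi_i=0$. So a short line from $\phi(t)$ with velocity $\dot\phi(t)$ is a segment for each of these $m$. As $V$ is Lipschitz, $\frac d{dt}V(\phi(t))\le\Lambda(\phi,\dot\phi)$ almost everywhere. The integral is therefore at least $b$. □

### 4.2. *Jitter, bridge and cascade nodes.*

The feasible set of (2.5) is compact, since $M(z)\ge\lambda_1z_1-C$ on $B$. The proof of Proposition 1 supplies an interior point of $B$ with $M<0$. Fix a maximizer $z^*=e^{\theta^*}$. Then $z_1^*>1$. In this subsection $a$, $u$ and $v$ are evaluated at $z^*$.

The subgradients of $M$ are the drifts $v(z^*,m)$ for maximizing $m$. So the Karush–Kuhn–Tucker conditions give $M(z^*)=0$ and an $m\in\mathcal M$ such that $M_m(z^*)=0$ and, for $j\in J$,

$$v_j<0\ \Rightarrow\ z_j^*=\rho_j^{-1},\qquad v_j>0\ \Rightarrow\ z_j^*=1.\tag{4.3}$$

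Call any such $m$ a *profile*. The profiles form a polytope. The equation $M_m(z^*)=0$ says that $m_j=\mu_j$ if $\mu_ja_j>c_ja_1$, and $m_j=0$ if $\mu_ja_j<c_ja_1$. By convexity and (4.3),

$$M(z)\ge M_m(z)\ge v\cdot(\theta-\theta^*)\ge v_1(\theta_1-\theta_1^*)\qquad(z\in B).\tag{4.4}$$

Applying this at a point with $M<0$ shows that $v_1>0$. Conversely, (4.4) proves that a feasible point is optimal whenever it admits such an $m$ with $v_1>0$.

A node $j\in J$ with $v_j=0$ *jitters* if $m_j<\mu_j$, and forms a *bridge* if $m_j=\mu_j$. It *grows* if $v_j>0$ and *cascades* if $v_j<0$. A cascading node with $m_j<\mu_j$ is called *partial*.

LEMMA 3. *We have $a_1<0$, and every profile has $u_1\le1$. If a profile maximizes $\sum_{j\in J}m_j$, then its growing nodes are fully busy and $m>0$.*

PROOF. Suppose $a_1\ge0$. Then $a_i\ge0$ whenever $m_i>0$. Among the nodes with $m_i>0$, let $A$ be those with the largest $z_i^*$. This value is at least $z_1^*>1$. Let $i\in A$, $r_{i,k}>0$ and $z_k^*\ge z_i^*$. Then $m_k>0$, since otherwise $v_k>0$, contrary to (4.3). So $k\in A$. Now $(Rz^*)_i\ge z_i^*>1$ forces every customer leaving $i$ to stay in $A$, which is impossible in an open network.

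The bound $u_1\le1$ is clear if $m_1\le\lambda_1$. Otherwise define $z\in B$ by $z_1=m_1/\lambda_1$ and $z_j=\min\{\rho_j^{-1},(Rz)_j\}$. Each term in the last sum of (2.3) is nonpositive. So $z_1\le z_1^*$ by (4.4), which is the claim.

Suppose $v_j>0$ and $m_j<\mu_j$. Then $z_j^*=1$ and $0\le\mu_ja_j\le c_ja_1$, so $a_j=c_j=0$. Hence $z_k^*=1$ for every successor $k$ of $j$, and a small increase of $m_j$ gives another profile. This contradicts maximality.

Finally, suppose the set $\{j:m_j=0\}$ is nonempty. Since $\lambda>0$, one of its nodes receives customers from outside the set. That node grows without being fully busy, which was just excluded. □

### 4.3. *Cascade paths.*

Consider the following condition on a profile.

**(L)** Every growing node is fully busy. Moreover, either $r_{1,0}=1$, or no route within $J$, even one of length zero, leads from a partial node to a helper that is not fully busy.

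Let $\bar z_j=\rho_j^{-1}$ for $j\in J$ and $\bar z_1=1+\max_j\rho_j^{-1}$. This vector is closed and has $a_1(\bar z)<0$.

THEOREM 2. *If some profile satisfies* (L), *there is a chain from $0$ to $\{x_1=1\}$ with action $\alpha$. In particular, $\beta\le\alpha$.*

PROOF. Put $T=1/v_1$ and $h_i=T\max\{-v_i,0\}$. We go from $0$ to $h$ with action $\theta^*\cdot h$, and then from $h$ to $h+Tv$ with action $\theta^*\cdot Tv$. By (4.3), the total is $\theta^*\cdot(h+Tv)=\alpha$.

*Loading.* We work backward from $h$. Let $S$ be its support, and suppose $S\neq\emptyset$. Put $w=\bar z[S]$ and $m'_i=\lambda_iw_i$. Then $M_{m'}(w)=0$, and by (4.1) the drift is $v_i'=-\lambda_iw_ia_i(w)$. By (F1), $v'$ vanishes outside $E=\{j\in J:w_j=\rho_j^{-1}\}$ and is nonpositive outside $S$. The nodes of $E$ are fully busy.

Follow $h-sv'$ until a coordinate with $v_j'>0$ reaches zero; one exists by (F2). Then repeat from the new point. By (F2), $w$ decreases and $E$ shrinks strictly, so we reach the origin in at most $d-1$ steps. Each piece, run forward, has action $\sum_{j\in J}\Delta x_j\log\rho_j^{-1}$, and these sum to $\theta^*\cdot h$.

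To see that the pieces are segments, it remains to check that node 1 can carry the flow:

$$\lambda_1w_1\le\mu_1+\sum_{j\in J}c_j(1-\rho_jw_j).$$

As $w$ decreases, it is enough to check the first step. Suppose the inequality fails there. The vector $m''\in\mathcal M$ that agrees with $m'$ on $J$ then has $m_1''<m_1'$. Since $a_1(z^*)<0$, we get $M_{m'}(z^*)<M_{m''}(z^*)\le0$. But convexity gives

$$M_{m'}(z^*)\ge v'\cdot(\theta^*-\log w)\ge0,$$

because $z^*=w$ on $S$, while on $E\setminus S$ we have $v_j'\le0$ and $z_j^*\le w_j$. This is a contradiction.

*Unloading.* We use the twist $z^*$ throughout, and write $y_i=1+a_i(z^*)$. For $0\le t\le T$, let $(D_j(t))_{j\in J}$ solve

$$D_j=\min\Big\{y_j\mu_jt,\ \ h_j+(\bar\lambda_jz_j^*+y_1m_1\tilde r_{1,j})t+\sum_{k\in J}D_k\tilde r_{k,j}\Big\}.\tag{4.5}$$

Iteration from zero shows that $D_j$ is concave and nondecreasing, with $D_j(0)=0$. It is piecewise linear, because it is continuous and always agrees with one of finitely many affine functions.

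Let $x_j(t)\ge0$ be the second entry of the minimum, minus $D_j$, and let $m_j(t)=\dot D_j/y_j$. Then $m_j(t)$ is nonincreasing, lies in $[0,\mu_j]$, and equals $\mu_j$ where $x_j>0$. Since growing nodes are fully busy, $D_j=y_jm_jT$ solves (4.5) at time $T$. Thus $m_j(t)$ has time average $m_j$. Define $m_1(t)$ so that $m(t)\in\mathcal M$. It is nondecreasing, with average $m_1$.

We claim that $\dot x_j=v_j(z^*,m(t))$ for $j\in J$. This is clear if $r_{1,0}=1$. Otherwise it suffices to show that $m_1(t)$ is constant. Let $A$ be the set of nodes reached from partial nodes by routes within $J$. The equations (4.5) for $J\setminus A$ do not involve $A$, and they are solved by $D_j=y_jm_jt$ at all times. By (L), a helper in $A$ has average rate $\mu_j$, so its rate is constant too. This proves the claim.

Put $x_1(t)=\int_0^tv_1(z^*,m(s))\,ds$. The integrand is nonincreasing and $x_1(T)=1$, so $x_1\ge0$. We have obtained a chain from $h$ to $h+Tv$. Since $M_m$ is affine in $m$, its action is $\theta^*\cdot Tv-TM_m(z^*)=\theta^*\cdot Tv$. □

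### 4.4. *Summary of the polygonal path approach.*

A node with no route to node 1 or to a helper, and which is neither itself, may be deleted. Deletion does not change the law of $X_1$, and so does not change $\beta$. Nor does it change $\alpha$, because resetting $z_j=1$ at all such nodes cannot increase $M$.

THEOREM 3. *Suppose that one of* (a)–(d) *holds, possibly after this deletion. Then*

$$\lim_{\ell\to\infty}\frac1\ell\log p_\ell=\lim_{\ell\to\infty}\frac1\ell\log\pi(F_\ell)=-\alpha,$$

*and the chain of Theorem 2 has minimal action. The same holds for every feedforward network with one helper, and for any network in which $z^*$ satisfies* (U) *and some profile satisfies* (L).

PROOF. The final criterion follows from Proposition 2, Lemma 3 and Theorem 2. For the other cases, choose an extreme point $m$ of the polytope of profiles that maximizes $\sum_{j\in J}m_j$. By Lemma 3, $m>0$ and growing nodes are fully busy. The following facts hold for $j\in J$, by (4.1) and (4.3).

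1. $\mu_ja_j\ge c_ja_1$, with equality if $m_j<\mu_j$. So nonhelpers have $a_j\ge0$, and $a_j>0$ implies $m_j=\mu_j$.
2. If $m_j=\mu_j$, then $u_j\ge1$. If $u_j>1$, then $z^*_j<\rho_j^{-1}$, and so $v_j\ge0$.
3. A partial node has $u_j<1$ and $(R^*u)_j<1$.

Below we vary $m$ within $\mathcal M$, at nodes $j\in J$ that are not fully busy. By fact 1, this leaves $M_m(z^*)$ unchanged. Suppose a nonzero variation alters only those $v_j$, $j\in J$, that are negative. Then small variations of both signs are profiles, which contradicts extremality.

*Case* (a). Condition (L) holds, and Proposition 2 applies without (U).

*Case* (b). Let $N$ be the set of nonhelpers in $J$. All predecessors of nodes in $J$ lie in $N\cup\{1\}$. If $k\in N$ and $u_k>1$, then facts 1 and 2 give $u_k\le(R^*u)_k$. Since $u_1\le1$, the maximum principle gives $u\le1$ on $N\cup\{1\}$. Hence $(R^*u)_j\le1$ on $J$. If $a_j>0$, then $u_j\ge1$, so $v_j<0$ and $z_j^*=\rho_j^{-1}$. Thus $z^*$ is closed, and (U) holds.

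Let $A=\{k\in N:u_k<1\}$. A node $k\in A$ is not fully busy, so $a_k=0$, $v_k\le0$ and $u_k\ge(R^*u)_k$. By the maximum principle, $A$ is empty if $u_1=1$, and in any case every node of $A$ can be reached from node 1.

Suppose (L) fails, so that a partial node $j$ leads to a helper, say node 2, with $m_2<\mu_2$. By fact 3, $j$ has a predecessor in $A\cup\{1\}$, and $u_1<1$. Hence node 2 is the one helper that can be reached from node 1, and $j\in A\cup\{2\}$.

Vary $m$ on $A\cup\{2\}$ while fixing $v_k$ at every node of this set except $j$. This is possible, as there is one more unknown than there are equations. Any other $k\in J$ whose drift changes has a predecessor in $A\cup\{1\}$. It therefore lies in $N\setminus A$ and has $u_k=1$ and $(R^*u)_k<1$, so $v_k<0$. This contradicts extremality.

*Case* (c). Let node 2 be the helper. We may assume $r_{2,3}>0$, since otherwise (b) applies. We have $M^+(z^*)\le0$. The term $a_1(\mu_1-\lambda_1z_1^*)$ of (2.3) is nonnegative, because $u_1\le1$. Passing to $z^*[J]$ removes this term and does not increase $a_2$ or $a_3$. Hence $M^+(z^*[J])\le0$.

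Let $w=z^*[\{j\}]$, and let $k$ be the other node of $J$. If $w_k=z_k^*$, then $w=z^*[J]$. Otherwise $a_1(w)=a_k(w)=0$, and $a_j(w)\le0$ by (F2). In either case $M^+(w)\le0$, which proves (U).

Suppose (L) fails. Then $m_2<\mu_2$ and some node is partial. If node 3 is partial, vary $(m_2,m_3)$ with $v_2$ fixed. Otherwise node 2 is partial, so $u_2<1$ and $(R^*u)_3<1$. If $m_3<\mu_3$, vary $(m_2,m_3)$ with $v_3$ fixed. If $m_3=\mu_3$, then $v_3<0$, and we vary $m_2$ alone. Each alternative contradicts extremality.

*Case* (d). The vector $z^0$ is closed and has $a_j(z^0)\ge0$ on $J$. So $a_1(z^0)<0$ by the maximum principle, and $M(z^0)=M^+(z^0)=0$ for every $c$. Put $m_i^0=\lambda_iz_i^0$, whose drift is $v_i^0=-\lambda_iz_i^0a_i(z^0)$. When $c=0$, we have $m^0\in\mathcal M$. Then (4.4) and strict convexity show that $z^0$ is the unique maximizer.

As $c\to0$, every limit point of $(z^*,m)$ is therefore of the form $(z^0,m')$. Here $m'$ is a profile for $c=0$ whose growing nodes are fully busy. We have $u_1'=1$, and $u_j'=1$ if $a_j(z^0)>0$. Each remaining node has $a_j(z^0)=0$ and $z_j^0<\rho_j^{-1}$. It satisfies either $u_j'=(R^*u')_j$ or $1<u_j'\le(R^*u')_j$. The maximum principle gives first $u'\le\mathbf 1$ and then $u'=\mathbf 1$. So $m'=m^0$.

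For small $c$, it follows that the nodes with $a_j(z^0)>0$ cascade and are fully busy. The others have $z_j^*<\rho_j^{-1}$ and $m_j<\mu_j$, and so $a_j\le0$. Thus $z^*$ is closed and no node is partial.

*Feedforward networks.* If node 1 has no route to the helper, deletion leads to (a). Otherwise all successors of the helper are deleted, which leads to (b). □

COROLLARY 1. *Let $\rho_1<1$, with arbitrary routing and arbitrary helpers. If $z_j^0=\rho_j^{-1}$ for every helper $j$, then $\beta=\log\rho_1^{-1}$, however large the help rates are. Otherwise $\beta>\log\rho_1^{-1}$.*

PROOF. In the first case $m^0\in\mathcal M$. By (4.4), $z^0$ is a maximizer. It is closed, and $m^0$ is a profile without partial or growing nodes. Theorem 3 applies.

Otherwise, let $k$ be a helper with $z_k^0<\rho_k^{-1}$. Put $z_1=\rho_1^{-1}+\varepsilon^2$ and $z_j=\min\{\rho_j^{-1},(Rz)_j+\varepsilon1\{j=k\}\}$. For small $\varepsilon>0$, this vector is closed, $a_1(z)<0$, and

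$$M(z)=M^+(z)=-\varepsilon(\mu_k/z_k-\lambda_k)+O(\varepsilon^2)<0.$$

Now apply Proposition 2. □

REMARK. Three nodes already allow a new kind of path. Take the tandem line $1\to3\to2$ with $\bar\lambda=(2,0,0)$, $\mu=(3,6,4)$ and $c_2=10$. Then $z^*=(3,2,2)$ has the profile $(3,6,3)$, so $\beta=\log3$. The chain of Theorem 2 has vertices $0$, $(0,0,\frac14)$, $(\frac12,\frac18,0)$ and $(1,0,0)$. The helper is kept busy by a queue that rises and falls on the fluid scale.

## 5. A network exhibiting the refill phenomenon.

In the chain of Theorem 2, node 1 fills only once. We now show that any exponentially better way to overflow must fill it more than once, and that such ways exist.

THEOREM 4. (i) *Suppose $\beta<\alpha$. There is an $\varepsilon>0$ with the following property. Given that $X$, started at $0$, hits $F_\ell$ before $\tau_0$, the probability that $X_1$ reaches $\varepsilon\ell$ and returns to zero before this hit tends to one.*

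(ii) *Let $d=4$, let node 2 be the only helper, and let*

$$\bar\lambda=(69,1,0,0),\qquad \mu=(63,1600,16,28000),\qquad c_2=32000,$$
$$r_{2,3}=r_{3,4}=r_{1,4}=1,\qquad r_{4,1}=0.95,\qquad r_{4,0}=0.05.$$

*This network is stable, $\alpha=\log21$, and $\beta<\log21-1/2000$.*

PROOF. (i) Fix $t<1$ with $t\alpha>\beta$. Apply Lemma 1 to $\bar z$, with $S=J$ and parameter $\frac12\bar z_1^{-\varepsilon\ell}$. On $\{x_1<\varepsilon\ell\}$ we have $g_{\bar z}\le\bar z_1^{\varepsilon\ell}g_{\bar z[J]}$, so there

$$Qf\le-\tfrac12g_{\bar z[J]}+Ce^{C\varepsilon\ell},$$

with $C$ independent of $\varepsilon$ and $\ell$. Let $\sigma$ be the minimum of $\tau_0$ and the first time that $X_1\ge\varepsilon\ell$. Since $f\ge f(0)$, Dynkin's formula gives

$$E_0\int_0^\sigma g_{\bar z[J]}(X(s))\,ds\le2Ce^{C\varepsilon\ell}E_0\tau_0.$$

While $X_1>0$, the process $g_{z^*}(X)$ is a supermartingale. So a busy period of node 1 that begins with a jump from $x$ reaches $F_\ell$ with probability at most $C'g_{\bar z[J]}(x)e^{-t\alpha\ell}$.

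If no earlier busy period reaches $\varepsilon\ell$, then the one that overflows begins by time $\sigma$. Jump rates are bounded, so this event has probability $O(e^{(C\varepsilon-t\alpha)\ell})$. For small $\varepsilon$, that is $o(p_\ell)$.

(ii) Here $\lambda=(1399,1,1,1400)$, so (2.1) holds and $\rho_4^{-1}=20$. Consider the following four segments, starting from the origin. All entries are exact.

| Twist $z$ | Rates $m$ | Drift $v$ | $M_m(z)$ | Runs until |
|---|---|---|---|---|
| $(20,160,16,19.05)$ | $(63,1600,16,79.0575)$ | $(1398.8425,0,140.95,0)$ | $30.0575$ | time $1$ |
| $(20,16,16,20)$ | $(31743,16,16,28000)$ | $(-3763,0,-4,5093)$ | $0$ | $x_1=0$ |
| $(20,16,16,20)$ | $(27980,16,16,28000)$ | $(0,0,-4,1330)$ | $0$ | $x_3=0$ |
| $(21,80,4,20)$ | $(63,1600,16,28000)$ | $(29319,0,0,-27860)$ | $0$ | $x_4=0$ |

In each row (2.4) holds, and every node with a positive queue is fully busy.

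The last twist lies in $B$ and has $a=(-1/21,-0.95,4,0)$. Since $\mu_2a_2=-1520>c_2a_1$, it has $M=M^+=0$. The last row also satisfies (4.3) with $v_1>0$. Hence $\alpha=\log21$ by (4.4).

The third segment ends with

$$x_4=1398.8425+1330\cdot\frac{140.95}{4}=48264.7175.$$

So the chain ends at $(y,0,0,0)$, where $y=48264.7175\cdot29319/27860<51000$. At each junction, the two twists agree in every coordinate that is positive there. The terms $\theta\cdot\Delta x$ therefore telescope, and the total action is $y\log21-30.0575$. By Theorem 1,

$$\beta\le\log21-\frac{30.0575}{y}<\log21-\frac1{2000}.\qquad\square$$

The mechanism can be read from the table. Filling node 3 keeps the helper busy, which makes it cheap to fill node 1 at the same time. Both queues are then poured into node 4, which is thereby loaded for less than the Jackson price of $\log\rho_4^{-1}$ per customer. Finally node 4 cascades back into node 1. It remains open whether the infimum in Theorem 1 is always attained by a chain with finitely many segments.
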